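\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A short construction of bases with Property~(A)]{A short construction of conditional bases with Property~(A)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, Berasategui and Bern\'a obtained conditional Schauder bases with Property~(A) from a weight and a symmetric sequence space linked by an isometric inequality. We give a short, self-contained proof of their theorem, with all its quantitative conclusions, and show that after a change of norm the link is unnecessary. Property~(A) is preserved by suprema of norms, so the symmetric space can be left out of the isometric argument and brought in afterwards by taking a maximum. The same device shows that every quasi-greedy bidemocratic Schauder basis has Property~(A) under an equivalent norm.
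\end{abstract}
\maketitle

\section{Introduction and background}\noindent
The thresholding greedy algorithm approximates a vector by keeping the $m$ terms with largest coefficients in its expansion with respect to a basis. The basis is \emph{$C$-greedy} if the resulting error never exceeds $C$ times that of the best $m$-term approximation \cite{KT}. It is \emph{$C$-almost greedy} if the error never exceeds $C$ times that of the best projection onto $m$ coordinates \cite{DKKT}.

The case $C=1$ is governed by a symmetry condition due to Albiac and Wojtaszczyk. A Schauder basis $(x_n)_{n=1}^\infty$ has \emph{Property~(A)} if
\[
\Big\lVert g+\sum_{n\in A}\varepsilon_n x_n\Big\rVert
\]
depends only on $g$ and $\abs{A}$ whenever the coefficients of $g$ have modulus at most one, $A$ is a finite set disjoint from the support of $g$, and $\abs{\varepsilon_n}=1$ for $n\in A$.

\begin{theoremintro}[{\cite[Theorem 3.4]{AW}}]
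The $1$-greedy bases are exactly the suppression $1$-unconditional bases with Property~(A).
\end{theoremintro}

\begin{theoremintro}[{\cite[Theorem 2.3]{AA}}]
The $1$-almost greedy bases are exactly the bases with Property~(A).
\end{theoremintro}

These results prompted the question of whether Property~(A) forces unconditionality \cite[Problem 4.4]{AA}. It was shown in \cite{AABCO} that it does not force the suppression constant to be $1$. The full answer came from Albiac, Ansorena, Berasategui and Bern\'a.

\begin{theoremintro}[{\cite[Theorem 3.3]{AABB}}]\label{thm:C}
There are conditional Schauder bases with Property~(A), and they can be chosen bimonotone and isometrically bidemocratic.
\end{theoremintro}

The complete statement, which is Theorem~\ref{thm:AABB} below, also gives the fundamental function of these bases and the growth of their unconditionality parameters.

We know of two routes to such bases. The original one starts from a weight $w$ and a symmetric space $\Sym$. Inside a single supremum, it adds the $\Sym$-norm of part of a vector to a weighted sum of other coefficients. To obtain Property~(A) one asks that $\Sym$ \emph{couple} with $w$, an isometric condition that must be verified for each family of examples. The other conclusions are drawn from Lorentz embeddings and the duality of symmetric spaces. The second route \cite[Theorem 3.4 and Section 6]{AABB2} renorms a given quasi-greedy bidemocratic basis whose fundamental function has the lower regularity property. It needs the duality theory of quasi-greedy bases, a regularization of the fundamental function, and a supply of conditional bases to renorm.

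The proof given here rests on the remark that \emph{a supremum of norms with Property~(A) has Property~(A)}. Symmetric norms have the property. So it is enough to build one suitable nonsymmetric norm $N$ from the weight alone, and then take its maximum with a symmetric norm. Coupling disappears, and any symmetric norm whose fundamental function has the right order of growth can be used. The estimates follow from Abel summation, an averaging argument and the alternating series bound. No result on Lorentz spaces or greedy bases is quoted.

Several ingredients are borrowed. The norm $N$ used for Theorem~\ref{thm:C} is the case $\Sym=\ell_1$ of the norm in \cite{AABB}, and the idea of enlarging a set by an index of largest coefficient is that of \cite[Lemma 3.4]{AABB}. We arrange this step so that it uses only the triangle inequality for the nonsymmetric term. Weighted partial sums and alternating test vectors come from the conditional quasi-greedy basis of Konyagin and Temlyakov \cite{KT}. A maximum with a symmetric norm was used in \cite[Theorem 2.1]{DOSZ} to make bidemocracy isometric.

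Section~\ref{sec:ingredients} fixes the notation and proves two standard inequalities. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:C} in its complete form. Section~\ref{sec:further}, which is not needed for that proof, applies the same idea to the renorming theorem of \cite{AABB2}.

\section{The ingredients of the proof}\label{sec:ingredients}\noindent
Scalars are real or complex. We work on the space $c_{00}$ of finitely supported sequences, with unit vectors $(e_n)$. The coefficients of $f\in c_{00}$ are always called $(a_n)$, and $(a_n^*)$ is the non-increasing rearrangement of their moduli. Intervals are intervals of positive integers. We write $S_A$ for the coordinate projection onto $A\subset\NN$. For finite $A$ and unimodular scalars $\varepsilon_n$ we put $\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_ne_n$, and we omit $\varepsilon$ when all these scalars equal $1$.

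A seminorm $p$ on $c_{00}$ is \emph{bimonotone} if $p(S_If)\le p(f)$ for every $f$ and every interval $I$. If $p$ is a bimonotone norm, then $(e_n)$ is a bimonotone Schauder basis of the completion. Property~(A) for a norm on $c_{00}$ is defined as above with $g\in c_{00}$. When $(e_n)$ is a Schauder basis, the property passes to the completion by truncating $g$.

The \emph{fundamental function} of the basis is $\varphi_m=\sup\{\norm{\Ind_{\varepsilon,A}}:\abs{A}\le m\}$, and $\varphi_m^*$ is that of the coordinate functionals. The basis is \emph{bidemocratic} if $\varphi_m\varphi_m^*\le Cm$ for some $C$ and all $m$, and \emph{isometrically bidemocratic} if one can take $C=1$. Its \emph{unconditionality parameters} are
\begin{align*}
k_m&=\sup\{\norm{S_A}:\abs{A}\le m\},\\
\tilde k_m&=\sup\{\norm{S_Af}:A\subset\NN,\ \norm{f}\le1,\ \supp f\subset[1,m]\}.
\end{align*}
We have $\tilde k_m\le k_m$, and the basis is conditional exactly when $(k_m)$ is unbounded.

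The first ingredient is a \emph{weight}, by which we mean a non-increasing sequence $w=(w_n)$ of nonnegative numbers with $w_1>0$. Put
\[
s_m=w_1+\dots+w_m,\qquad h_m=s_m/m,
\]
with $s_0=0$ and $h_0=w_1$. The means $h_m$ are non-increasing, and $w_n\le h_m$ for $n>m$. The weight defines a Lorentz norm, a Marcinkiewicz norm and a bimonotone summing seminorm:
\begin{gather*}
\norm{f}_{1,w}=\sum_n w_na_n^*,\qquad
M(f)=\sup_B\, h_{\abs{B}}\sum_{n\in B}\abs{a_n},\\
V_w(f)=\sup_I\Big\lvert\sum_{n\in I}w_na_n\Big\rvert.
\end{gather*}
Here and below $B$ runs over the finite subsets of $\NN$, and $I$ over the finite intervals.

The second ingredient is a \emph{symmetric norm} $\norm{\cdot}_E$ on $c_{00}$, that is, a norm that depends only on $(a_n^*)$. Such a norm has Property~(A). It also satisfies $\norm{S_Af}_E\le\norm{f}_E$, because $S_Af$ is the mean of $f$ and a change of signs of $f$.

\begin{lemma}\label{lem:standard}
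Let $f\in c_{00}$.
\begin{enumerate}
\item[(a)] If a seminorm $p$ satisfies $p(\Ind_{\varepsilon,A})\le ds_{\abs{A}}$ for all $\varepsilon$ and $A$, then $p(f)\le d\norm{f}_{1,w}$.
\item[(b)] If $\norm{\cdot}_E$ is symmetric with fundamental function $(\varphi_m)$ and $\abs{A}\le m$, then $\sum_{n\in A}\abs{a_n}\le (m/\varphi_m)\norm{f}_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ordering the coefficients by size gives $f=\sum_m(a_m^*-a_{m+1}^*)\Ind_{\varepsilon,A_m}$ with $\abs{A_m}=m$, and $\sum_m(a_m^*-a_{m+1}^*)s_m=\norm{f}_{1,w}$.

(b) We may assume that $\abs{A}=m$. The average of $\sum_{n\in A}\abs{a_n}e_n$ over the permutations of $A$ is $\big(\frac1m\sum_{n\in A}\abs{a_n}\big)\Ind_A$, and its norm is at most $\norm{f}_E$.
\end{proof}

\section{The construction}\label{sec:construction}\noindent
Fix a weight $w$ and any seminorm $V$ on $c_{00}$ with $V(e_n)\le w_n$ for all $n$. Let $Q_B$ be the projection that erases the coordinates in $B\cup[1,\abs{B}]$, and put
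\[
\Phi_B(f)=h_{\abs{B}}\sum_{n\in B}\abs{a_n}+\frac12V(Q_Bf),\qquad N(f)=\sup_B\Phi_B(f).
\]
Each $\Phi_B$ is a seminorm and $w_1\norm{f}_\infty\le N(f)\le w_1\norm{f}_1$, so $N$ is a norm. Since $w_n\le h_{\abs{B}}$ for $n>\abs{B}$, the triangle inequality gives
\begin{equation}\label{eq:tail}
V(Q_Bf)\le V(S_{(\abs{B},\infty)}f)+M(f).
\end{equation}

\begin{theorem}\label{thm:main}
Let $w$ be a weight, and let $\norm{\cdot}_E$ be a symmetric norm whose fundamental function satisfies $cs_m\le\varphi_m\le ds_m$ for all $m$, where $0<c\le d<\infty$. Take $V=V_w$ and define
\[
\norm{f}=\max\{\norm{f}_E,\ cN(f)\},\qquad
\Delta_m=\sup_{0<\abs{\supp f}\le m}\frac{\norm{f}_{1,w}}{\norm{f}_E}.
\]
In the completion of $(c_{00},\norm{\cdot})$, the unit vectors form a bimonotone, isometrically bidemocratic Schauder basis with Property~(A) and fundamental function $(\varphi_m)$. Moreover,
\[
\frac c8\,\Delta_m\le\tilde k_m\le k_m\le d\,\Delta_m,\qquad m\in\NN.
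\]
In particular, the basis is conditional unless $\norm{\cdot}_E$ is equivalent to $\norm{\cdot}_{1,w}$.
\end{theorem}

The isometric part of the argument is the following lemma, in which the symmetric norm plays no role.

\begin{lemma}\label{lem:A}
For every seminorm $V$ as above, $N$ has Property~(A) and $N(\Ind_{\varepsilon,A})=s_{\abs{A}}$.
\end{lemma}

\begin{proof}
Let $f=g+\Ind_{\varepsilon,A}$, where $\norm{g}_\infty\le1$ and $A\cap\supp g=\emptyset$. If $\abs{B}=m$, then
\[
\Phi_B(f)=\Big[s_m-h_m\sum_{n\in B}(1-\abs{a_n})\Big]+\frac12V(Q_Bf).
\]
Add to $B$ an index from $A\setminus B$. The nonnegative sum does not change and $h_{m+1}\le h_m$, so the bracket gains at least $w_{m+1}$. At most two more coordinates are erased, both beyond $m$, so the last term loses at most $w_{m+1}$. Hence only the sets $B\supset A$ matter in computing $N(f)$.

For such a set, with $m=\abs{B}$ and $D=B\cap\supp g$,
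\[
\Phi_B(f)=h_m\big(\abs{A}+\norm{S_Dg}_1\big)+\frac12V\big(g-S_{D\cup[1,m]}\,g\big).
\]
The pairs $(D,m)$ that occur are those with $D\subset\supp g$ and $m\ge\abs{A}+\abs{D}$. So $N(f)$ depends only on $g$ and $\abs{A}$. For $g=0$ it equals $\sup_{m\ge\abs{A}}h_m\abs{A}=s_{\abs{A}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Coordinate projections commute, so each $\Phi_B$ is bimonotone. Thus $\norm{\cdot}$ is the maximum of two bimonotone norms with Property~(A), and it inherits both properties. Since $cs_m\le\varphi_m$, Lemma~\ref{lem:A} gives
\begin{equation}\label{eq:ind}
\norm{\Ind_{\varepsilon,A}}=\varphi_{\abs{A}},
\end{equation}
and Lemma~\ref{lem:standard}(b) gives $cM(f)\le\norm{f}_E$. Taking $B=\emptyset$ for the lower bound and using \eqref{eq:tail} for the upper one, we get
\begin{equation}\label{eq:sandwich}
\max\Big\{\norm{f}_E,\frac c2V_w(f)\Big\}\le\norm{f}\le\norm{f}_E+\frac c2\big(V_w(f)+M(f)\big).
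\end{equation}
The rest of the proof uses nothing about the norm except \eqref{eq:ind} and \eqref{eq:sandwich}.

The fundamental function is $(\varphi_m)$ by \eqref{eq:ind}, and $\varphi_m^*\le m/\varphi_m$ by Lemma~\ref{lem:standard}(b). So the basis is isometrically bidemocratic. By Lemma~\ref{lem:standard}(a), $\norm{f}_E\le\norm{f}\le d\norm{f}_{1,w}$. Hence, for $\abs{A}\le m$,
\[
\norm{S_Af}\le d\norm{S_Af}_{1,w}\le d\Delta_m\norm{S_Af}_E\le d\Delta_m\norm{f}.
\]

Finally, let $f$ be nonnegative, non-increasing and supported in $[1,m]$, and put $g=((-1)^na_n)$. Then $V_w(f)=\norm{f}_{1,w}$, whereas $V_w(g)\le w_1a_1\le M(f)$ by the alternating series bound. As $f$ is the difference of two coordinate projections of $g$, \eqref{eq:sandwich} yields
\begin{equation}\label{eq:lower}
\frac c2\norm{f}_{1,w}\le\norm{f}\le2\tilde k_m\norm{g}\le2\tilde k_m\big(\norm{f}_E+cM(f)\big).
\end{equation}
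The right-hand side is at most $4\tilde k_m\norm{f}_E$. By symmetry these vectors $f$ suffice to compute $\Delta_m$, so $c\Delta_m\le8\tilde k_m$.
\end{proof}

Conditional bases with Property~(A) can now be written down directly.

\begin{example}
Let $1<p<\infty$ and $1/p+1/q=1$. Take $s_m=m^{1/p}$ and $c=d=1$, so that $w_n$ is of order $n^{-1/q}$. If $\norm{\cdot}_E$ is the $\ell_p$-norm, H\"older's inequality gives $\Delta_m=(\sum_{n\le m}w_n^q)^{1/q}$. So $k_m$ and $\tilde k_m$ grow like $(\log m)^{1/q}$.

If $\norm{\cdot}_E=M$ instead, they grow like $\log m$. The upper bound follows from $a_n^*\le M(f)/s_n$, and the lower bound from the vectors $f=\sum_{n\le m}n^{-1/p}e_n$, for which $M(f)\le q$.
\end{example}

We now recover the complete form of Theorem~\ref{thm:C}. Let $\Sym$ be a symmetric Banach sequence space, that is, the space of all sequences with $\sup_B\norm{S_Bf}_\Sym<\infty$ for some symmetric norm $\norm{\cdot}_\Sym$. The Lorentz space $d_1(w)$ is the one given by $\norm{\cdot}_{1,w}$. Let $(\Lambda_m)$ be the fundamental function of $\Sym$, and put
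\[
\norm{f}_{\Sym[w]}=\sup_{B\ne\emptyset}\frac{s_{\abs{B}}}{\Lambda_{\abs{B}}}\norm{S_Bf}_\Sym,\qquad
\delta_m=\sup_{0<\abs{\supp f}\le m}\frac{\norm{f}_{1,w}}{\norm{f}_{\Sym[w]}}.
\]
The hypothesis of the next theorem is what \cite{AABB} calls coupling. We set $t_0=t_1$, a value that only ever multiplies zero.

\begin{theorem}[{\cite[Theorem 3.3]{AABB}}]\label{thm:AABB}
Let $w$ be a non-summable weight, $c>0$, and $(t_m)$ a non-increasing sequence equivalent to $(s_m/\Lambda_m)$. Suppose that
\begin{equation}\label{eq:coupling}
t_m\norm{f}_\Sym+cw_{m+1}\le t_{m+1}\norm{f+e_{m+1}}_\Sym
\end{equation}
whenever $m\ge0$, $\supp f\subset[1,m]$ and $\norm{f}_\infty\le1$. Put $d=\sup_mt_m\Lambda_m/s_m$ and
\[
\norm{f}_{w,\Sym}=\sup_B\Big(t_{\abs{B}}\norm{S_Bf}_\Sym+\frac c2V_w(Q_Bf)\Big).
\]
In the completion of $c_{00}$ under this norm, the unit vectors form a bimonotone, isometrically bidemocratic Schauder basis with Property~(A) and fundamental function $(t_m\Lambda_m)$. Moreover,
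\[
\frac{c}{4(c+d)}\,\delta_m\le\tilde k_m\le k_m\le\frac dc\,\delta_m,\qquad m\in\NN.
\]
If $\Sym\ne d_1(w)$, the basis is conditional.
\end{theorem}

\begin{proof}
We first obtain the conclusions for the norm of Theorem~\ref{thm:main}, with
\[
\norm{f}_E=\sup_B\,t_{\abs{B}}\norm{S_Bf}_\Sym.
\]
Inequality \eqref{eq:coupling} for $f=\Ind_{[1,m]}$ shows that $t_m\Lambda_m$ is non-decreasing and at least $cs_m$. As $(t_m)$ is non-increasing, $\norm{\cdot}_E$ has fundamental function $\varphi_m=t_m\Lambda_m\in[cs_m,ds_m]$, and Theorem~\ref{thm:main} applies. These bounds and Lemma~\ref{lem:standard}(b) for $\Sym$ also give
\[
c\norm{f}_{\Sym[w]}\le\norm{f}_E\le d\norm{f}_{\Sym[w]},\qquad M(f)\le\norm{f}_{\Sym[w]}.
\]
So $k_m\le d\Delta_m\le(d/c)\delta_m$, and \eqref{eq:lower} gives $c\delta_m\le4(c+d)\tilde k_m$.

Let $\Sym\ne d_1(w)$. We must check that $\norm{\cdot}_E$ is not equivalent to $\norm{\cdot}_{1,w}$. If $\inf_mt_m>0$, this holds because $\norm{\cdot}_E$ is equivalent to $\norm{\cdot}_\Sym$. Otherwise we use a lacunary sum, as in \cite[Lemma 2.2]{AABB}. Choose $n_1<n_2<\cdots$ with $s_{n_{j+1}}\ge2s_{n_j}$ and $t_{n_{j+1}}\le t_{n_j}/2$, and let $f_r=\sum_{j\le r}\Ind_{[1,n_j]}/s_{n_j}$. For $\abs{B}=m\ge1$,
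\[
t_m\norm{S_Bf_r}_\Sym\le\sum_j\frac{t_m\Lambda_{\min\{m,n_j\}}}{s_{n_j}}
\le d\sum_{n_j<m}\frac{t_m}{t_{n_j}}+d\sum_{n_j\ge m}\frac{s_m}{s_{n_j}}\le4d.
\]
Thus $\norm{f_r}_E\le4d$, while $\norm{f_r}_{1,w}=r$.

It remains to see that $\norm{\cdot}_{w,\Sym}$ may replace $\norm{\cdot}$. It is bimonotone term by term, and it satisfies \eqref{eq:sandwich} by \eqref{eq:tail}. In particular, the two norms are equivalent. The proof of Lemma~\ref{lem:A} applies with $c^{-1}t_{\abs{B}}\norm{S_Bf}_\Sym$ in place of the bracket: the gain of $w_{m+1}$ is now \eqref{eq:coupling}, and for $B\supset A$ this term depends only on $m$, $\abs{A}$ and $S_Dg$. Hence $\norm{\cdot}_{w,\Sym}$ has Property~(A), and
\[
\norm{\Ind_{\varepsilon,A}}_{w,\Sym}=\sup_{m\ge\abs{A}}t_m\Lambda_{\abs{A}}=\varphi_{\abs{A}}.
\]
This is \eqref{eq:ind}, and all the other conclusions were deduced from \eqref{eq:ind} and \eqref{eq:sandwich}.
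\end{proof}

\section{A further application}\label{sec:further}\noindent
Since Property~(A) survives arbitrary suprema, Lemma~\ref{lem:A} can be applied to one functional at a time, each with its own weight. For Schauder bases, this removes the lower regularity assumption from the renorming in \cite[Theorem 3.4]{AABB2}. The recent preprint \cite{MA}, which we have not been able to read, treats bidemocratic unconditional bases and may overlap with this section.

A semi-normalized basis is \emph{quasi-greedy} if there is a constant $K$ such that $\norm{f-S_Gf}\le K\norm{f}$ whenever $G$ is a finite set of indices of largest coefficients of $f$. We need one published result: if a basis is quasi-greedy and bidemocratic, then its coordinate functionals form a quasi-greedy basis of their closed span \cite[Theorem 5.4]{DKKT}.

\begin{theorem}
Every quasi-greedy bidemocratic Schauder basis of a Banach space $\XX$ has Property~(A) and is isometrically bidemocratic under some equivalent norm.
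\end{theorem}

\begin{proof}
Identify the span of the basis with $c_{00}$, and let $(\varphi_m)$ be its fundamental function. By bidemocracy there is a constant $C$ such that
\[
\norm{f}_E:=\sup_{B\ne\emptyset}\frac{\varphi_{\abs{B}}}{\abs{B}}\sum_{n\in B}\abs{a_n}\le C\norm{f}_\XX.
\]
Let $K$ be the quasi-greedy constant of the coordinate functionals.

Given a finitely supported $u\in\XX^*$ of norm one, relabel $\NN$ so that $w_n=\abs{u(e_n)}$ is non-increasing. Then $s_m=u(\Ind_{\varepsilon,[1,m]})\le\varphi_m$ for suitable signs. Let $N_u$ be the norm of Lemma~\ref{lem:A} for this weight and $V(f)=\abs{u(f)}$. It has Property~(A), which does not depend on the labelling. Moreover $M(f)\le\norm{f}_E$ and $\abs{u(S_{(m,\infty)}f)}\le K\norm{f}_\XX$, so \eqref{eq:tail} gives
\[
\frac12\abs{u(f)}\le N_u(f)\le\frac{3C+K}{2}\norm{f}_\XX.
\]
These functionals $u$ norm $\XX$ up to the basis constant. Therefore
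\[
\norm{f}=\max\Big\{\norm{f}_E,\ \sup_uN_u(f)\Big\}
\]
is an equivalent norm with Property~(A). It dominates the symmetric norm $\norm{\cdot}_E$, and it agrees with that norm on the vectors $\Ind_{\varepsilon,A}$, since $N_u(\Ind_{\varepsilon,A})\le\varphi_{\abs{A}}\le\norm{\Ind_{\varepsilon,A}}_E$. Isometric bidemocracy follows from Lemma~\ref{lem:standard}(b).
\end{proof}

\end{document}
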